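# Local characterisations of the split Cayley and twisted triality hexagons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known characterisations of the natural embeddings of the generalised hexagons H(q) and T(q³,q) by intersection numbers assume a bound on the total number of lines, and a bound for 4-spaces or 5-spaces. We show that the intersection numbers with points, planes and solids alone characterise H(q), unless the lines cover a 5-space exactly. We construct such exceptional line sets for every q. This proves one half of a conjecture of Ihringer and disproves the other half. For q ≥ 3 we also characterise T(q³,q) with no assumption on the number of lines or the ambient dimension.

## 1. Introduction

Let q be a prime power, let s ∈ {q, q³}, and let 𝓛 be a non-empty set of lines of PG(d,s). We call the lines of 𝓛 *members* and write θ_k = (q^k−1)/(q−1). Consider the following conditions.

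- **(Pt)** Every point lies on 0 or q+1 members.
- **(Pl)** Every plane contains 0, 1 or q+1 members.
- **(Sd)** Every solid contains 0, 1, q+1 or 2q+1 members.

They hold for the natural embeddings of H(q) in PG(6,q) and of T(q³,q) in PG(7,q³) [6, 2]. The question is whether they characterise these embeddings.

**Previous results.** Thas and Van Maldeghem [6] characterised H(q) in PG(6,q), assuming also that |𝓛| = θ₆ and that hyperplanes contain at most q³+3q²+3q members. They need only the upper bound in (Sd).

Ihringer [1] allowed any d, assuming that |𝓛| ≤ θ₆ and that 4-spaces contain at most q³−q²+4q members. On computational evidence he conjectured that the condition on 4-spaces can be replaced by "q > 3 or dim⟨𝓛⟩ ≥ 6".

Petit and Van de Voorde [2] characterised T(q³,q) in PG(7,q³), assuming that |𝓛| ≤ (q+1)(q⁸+q⁴+1) and

- **(4d)** every 4-space contains at most (q+1)² members.

In these proofs the bound on |𝓛| supplies the diameter of the hexagon. We derive the diameter from local conditions.

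**Theorem A.** *Let 𝓛 be a non-empty set of lines of PG(d,q) satisfying (Pt), (Pl) and (Sd). Then |𝓛| = θ₆, and one of the following holds.*

1. *𝓛 is the line set of H(q), naturally embedded in a 6-space.*
2. *The union of the members is a 5-space W, every hyperplane of W contains exactly q³+q²+q+1 members, and 𝓛 is not the line set of a generalised hexagon.*

**Theorem B.** *Case 2 occurs for every q. If γ is a primitive element of 𝔽_{q⁶}, regarded as the vector space underlying PG(5,q), then*

$$\mathcal L_\gamma=\{\text{lines }\langle x,y\rangle : xy^q-x^qy\in\gamma\,\mathbb F_{q^3}\}$$

*satisfies (Pt), (Pl) and (Sd).*

**Theorem C.** *Let q ≥ 3. A non-empty set of lines of PG(d,q³) satisfies (Pt), (Pl), (Sd) and (4d) if and only if it is the line set of T(q³,q), naturally embedded in a 7-space.*

Thus Ihringer's condition "dim⟨𝓛⟩ ≥ 6" suffices, even without a bound on |𝓛|, while "q > 3" does not. His bound for 4-spaces can be raised to q³+q²+q and no further. It is remarked in [1], with reference to unpublished computations, that the bound on |𝓛| cannot be omitted. Theorem A shows that it can.

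We do not classify the sets in case 2 up to equivalence. We also leave open whether Theorem C holds for q = 2 or without (4d).

Besides standard facts on generalised polygons [7], we use two results on hexagons. An embedding is *full* if every projective point on a line of the hexagon is a point of the hexagon. It is *flat* if the lines through each point are coplanar.

**Embedding theorem** (Thas and Van Maldeghem [5]). *Let a thick generalised hexagon of order (s,t) be flatly and fully embedded in PG(e,s), spanning it. Then 4 ≤ e ≤ 7. If e = 7, it is T(s,∛s), naturally embedded. If s = t and e = 6, it is H(s), naturally embedded. If s = t and e = 5, then s is even and it is H(s) in its natural symplectic embedding.*

**Subhexagon bound** (Thas [4]). *If a finite thick generalised hexagon of order (s,t) has a proper subhexagon of order (k,t), then k²t ≤ s.*

## 2. Preliminaries

Assume (Pt), (Pl) and (Sd). Since |𝓛| > 2q+1, we have d ≥ 4. Let 𝒫 be the union of the members. Distinct points x, y are *adjacent*, or *neighbours*, written x ∼ y, if xy ∈ 𝓛. Triangles, quadrangles and pentagons always have members as their sides.

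Parts (a)–(c) of the next lemma are in [6, 2].

**Lemma 1.**

(a) *The members through x ∈ 𝒫 span a plane π_x, which contains no other member.*

(b) *If x ∼ y, then S_{xy} = ⟨π_x,π_y⟩ is a solid, and its members are the 2q+1 members through x or y.*

(c) *There are no triangles or quadrangles.*

(d) *If L and A are disjoint members, then ⟨L,A⟩ contains at least q members disjoint from L.*

*Proof.* By (Pl), three concurrent non-coplanar members would span a solid with at least 3q > 2q+1 members. This gives (a), and (b) follows from (Sd). A triangle contradicts (a), and a quadrangle contradicts (b).

Part (d) is clear if no other member of the solid meets L. If one meets L in z, the solid contains π_z and A, so it has 2q+1 members. None meets L in a point z′ ≠ z, since A would then lie in S_{zz′} and meet L. Hence q of them miss L. ∎

The members through x form the *pencil* at x. We call S = S_{xy} a *double solid* and put S° = S∖(π_x∪π_y). A *cross line with centre c* is a line of π_c not through c.

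For a subspace U, let 𝓛(U) be the set of members in U and let b(U) = |𝓛(U)|. A point is *covered* in U if it lies on a member of 𝓛(U). A point x is *ideal* in U if π_x ⊆ U. A covered point that is not ideal lies on exactly one member of 𝓛(U).

A point x is *near* a member A if some point of A can be reached from x in at most two adjacency steps. If there are no pentagons and every point of 𝒫 is near every member, then (𝒫,𝓛) is a generalised hexagon of order (s,q).

The following property is automatic when s = q. We prove it later when s = q³.

(∗) For every x ∈ 𝒫, each point of 𝒫∩π_x lies on a member through x.

**Lemma 2.** *Assume (∗). Let x be ideal in a 4-space U, and suppose that the set 𝒜 of members of 𝓛(U) disjoint from π_x is non-empty. Then |𝒜| ≥ q², and the members of 𝒜 have distinct projections from x. If the projections meet pairwise, then some line through x meets every member of 𝒜. This happens in particular if |𝒜| = q².*

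*Proof.* Let A ∈ 𝒜. A second member in ⟨x,A⟩ would meet A in a point z with x ∈ π_z. Then z ∈ π_x by (∗), which is impossible. So A is the only member in ⟨x,A⟩, and the projections are distinct.

The q+1 solids ⟨L,A⟩ with x ∈ L ∈ 𝓛 meet pairwise in ⟨x,A⟩. By Lemma 1(d), each contains at least q−1 further members of 𝒜. Hence |𝒜| ≥ q², and the projections are not all coplanar. If |𝒜| = q², these solids contain all of 𝒜, for every choice of A, so the projections meet pairwise. Finally, pairwise meeting lines that are not all coplanar are concurrent. ∎

## 3. The 4-spaces when s = q

In Sections 3 and 4, s = q. Thus every line of π_x through x is a member. In this section U is a 4-space, and "ideal" and "covered" refer to U. We use three observations, the first two of which appear in [1].

**(O1)** Two non-adjacent ideal points have a common ideal neighbour, because their planes meet.

**(O2)** An ideal point x has at most q+1 ideal neighbours y, because the solids S_{xy} are distinct.

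**(O3)** An ideal point z in a double solid S_{xy} ⊂ U lies in π_x∪π_y, because π_z∩S_{xy} contains a member through z.

The main tool is the following count, which turns out to be tight.

**Lemma 3.** *Let x be ideal and let A ∈ 𝓛(U) be disjoint from π_x. Suppose that A has no ideal point, or that no cross line has three ideal points. Then every point of the plane P = ⟨x,A⟩ is covered. Moreover, for each member L through x, the solid ⟨L,A⟩ contains exactly q members disjoint from L.*

*Proof.* Suppose that z ∈ P is an ideal point outside A∪{x}. By (O1), x and z have a common ideal neighbour y. The cross line xz meets A in a point w. This point lies on both A and yw, so it is ideal. That contradicts either hypothesis, so there is no such z.

Let A have i ideal points, and let P have h uncovered points. The only member in P is A. The solids of U through P are the q+1 solids ⟨L,A⟩. Counting the members of 𝓛(U)∖{A} that meet P gives

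$$\sum_{L\ni x}\bigl(b(\langle L,A\rangle)-1\bigr)=(\theta_3-h)+q(i+1)-(q+1)=q(q+1)+qi-h.$$

By (Sd), every summand is at least q. Each ideal point w ∈ A has a common neighbour y with x. Then ⟨xy,A⟩ = S_{yw}, and the corresponding summand is 2q. Different points w give different solids.

The sum is therefore at least q(q+1)+qi. Hence h = 0, and each ⟨L,A⟩ is double or has exactly q+1 members. Both assertions follow. ∎

**Lemma 4.** *Suppose that no cross line has three ideal points. Let L be a member with an ideal point x. Let Q ⊂ U be a plane whose points are all covered and whose only member is L. Then at most one solid of U through Q contains no member disjoint from L.*

*Proof.* The points of Q∖L lie on at least q² members of 𝓛(U) disjoint from L. Each such member A spans with Q the solid ⟨L,A⟩. This solid has exactly q members disjoint from L. Indeed, Lemma 3 applies if A misses π_x, and otherwise the solid is double. So at least q of the q+1 solids through Q arise in this way. ∎

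**Proposition 5.** *If U has at least two ideal points, then it has one of the following types.*

- **(C)** *All ideal points lie on one member L, and every member of 𝓛(U) meets L.*
- **(H)** *The ideal points are the points of a cross line m together with its centre c, and every member of 𝓛(U) meets m.*
- **(F)** *Every point of U is covered, U is a union of double solids, and every double solid in U contains at least 2q+1 ideal points.*

*Proof.* **Case 1: a cross line m with centre c contains three ideal points y₁, y₂, y₃.** Then c is ideal.

We first show that all ideal points lie in π_c, by an argument similar to one in [1]. Suppose that y₁ has an ideal neighbour w ∉ cy₁. By (O1) and Lemma 1(c), there is a pentagon c, y₁, w, w′, y₂ of ideal points. The solid S_{ww′} contains y₁ and y₂, and hence y₃. By (O3), y₃ ∈ π_w∪π_{w′}. This gives a triangle or a quadrangle through c, a contradiction.

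So all ideal neighbours of y₁ lie on cy₁, and likewise for y₂. By (O1), an ideal point outside π_c would have neighbours on both cy₁ and cy₂, giving a quadrangle. Thus all ideal points lie in π_c.

Let 𝒜 be the set of members of 𝓛(U) disjoint from π_c, and suppose that 𝒜 ≠ ∅. Its members have no ideal points. By Lemma 3, every line joining an ideal point to a point on a member of 𝒜 is covered.

Put S = S_{cy₁}. Each member of 𝒜 meets S in one point, which lies in S°. Conversely, each covered point of S° lies on a member of 𝒜. Start with such a point p. Joining first to c and then to y₁ shows that every point of ⟨c,y₁,p⟩∖cy₁ lies on a member of 𝒜. Joining these points to y₂ shows that all of S° is covered. Therefore

|𝒜| ≥ |S°| = q²(q−1).

On the other hand, every A ∈ 𝒜 lies in one of the q² solids of U that contain m but not c. Such a solid meets the planes π_{y_i} in pairwise disjoint members M₁, M₂, M₃. By Lemma 3 applied at y₁, it has exactly q members disjoint from M₁. Two of these are M₂ and M₃, so at most q−2 belong to 𝒜. Thus |𝒜| ≤ q²(q−2), a contradiction.

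Hence 𝒜 = ∅. A solid as above has at least q+1 members, and all of them now meet m. They meet it in distinct points, since the solid does not contain c. So all points of m are ideal. By (O2), U has type (H).

In the remaining cases no cross line has three ideal points. Then the line joining an ideal point x to a covered point p is covered. This follows from Lemma 3 if a member of 𝓛(U) through p misses π_x. Otherwise x and p lie in a plane π_y with y ideal. By induction:

(†) The span of a covered subspace and any set of ideal points is covered.

**Case 2: all ideal points lie on one member L.** Let x and y be two of them. Suppose that A ∈ 𝓛(U) misses L. Any such member has no ideal point, so it misses π_z for every ideal point z.

Choose p ∈ A∖S_{xy}. The plane Q = ⟨L,p⟩ is covered by (†), and its only member is L. The solids ⟨Q,π_x⟩ and ⟨Q,π_y⟩ are distinct, and neither contains a member disjoint from L. This contradicts Lemma 4. So U has type (C).

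**Case 3: there are non-adjacent ideal points y, y′.** Let c be their common neighbour. Choose members M ∋ y and M′ ∋ y′ not through c. The solid ⟨M,M′⟩ meets π_c in yy′ and contains a third member A. Since yy′ has no third ideal point, A misses π_c. By (†), all of U = ⟨c,y,y′,A⟩ is covered.

Let i(Σ) be the number of ideal points in a solid Σ ⊂ U. Counting incidences between the points of Σ and 𝓛(U) gives

b(U) + q·b(Σ) = θ₄ + q·i(Σ).

So ε = i(Σ) − b(Σ) does not depend on Σ. To obtain type (F), it suffices to show that ε ≥ 0 and that some ideal point has q+1 ideal neighbours.

Write deg x for the number of ideal neighbours of x. Let x ∼ z be ideal, and let L = xz have k ideal points. By (O3),

i(S_{xz}) = deg x + deg z + 2 − k.

List the solids of U through π_x, other than S_{xz}, in which every member meets L. The list consists of the k−2 solids S_{xw} with w ∈ L, and q+1−deg x solids containing only the pencil at x. Make the same list for z.

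A solid from the first list and a solid from the second meet in a plane through L. By Lemma 4, this plane is π_w for some w ∈ L∖{x,z}. So the two solids are S_{xw} and S_{zw}. If both lists are non-empty, it follows that k = 3 and deg x = deg z = q+1. Then ε = 0 and we are done.

We may therefore assume that, for every adjacent pair of ideal points, k = 2 and one of the two has degree q+1. The graph on the ideal points then has diameter 2 and no cycles of length 3 or 4. Such a graph is regular or a star [3]. If it is regular, then ε = 1 and we are done.

Suppose it is a star. Its centre is c, it has q+1 leaves, and ε = 1−q. Its q+2 vertices lie in π_c with no three collinear, so some line of π_c misses them all. A solid of U meeting π_c in this line has q−1 members. By (Sd), q = 2.

The members of 𝓛(U) disjoint from π_c are pairwise disjoint, and each meets S_{cy}°, which has four points. By Lemma 2 there are exactly four of them, and they all meet one line through c. That line has only two other points, a contradiction. ∎

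## 4. Proof of Theorem A

In a 4-space of type (C) or (H), every member meets π_x∪π_y for each double solid S_{xy} of that 4-space. Hence:

(‡) If S is a double solid and N is a member through a point of S°, then ⟨S,N⟩ has type (F).

### 4.1. Some 4-space has type (F)

**Step 1: there is a 5-space W all of whose points are ideal in W.**

Let S = S_{xy} be any double solid in a 4-space of type (F). Take r ∈ S°. Then r ∈ 𝒫 and π_r∩S = {r}, so W = ⟨S,π_r⟩ is a 5-space. By (‡), its q+1 hyperplanes through S all have type (F). Every point of S° is covered in each of these hyperplanes, so it is ideal in W.

Each of these hyperplanes has at least 2q−1 ideal points in (π_x∪π_y)∖{x,y}. No such point is ideal in two of them, since it is not ideal in S. As

(q+1)(2q−1) = |π_x∪π_y| − 2,

every point of S is ideal in W. By (O2), the planes π_z with z ∼ x do not lie in a 4-space. So their span W_x equals W, and likewise W_y = W.

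Now let U be any hyperplane of W through S. The preceding argument applies to every double solid of U. The graph on the ideal points of U is connected by (O1), so all these double solids give the same 5-space W. They cover U, and the hyperplanes U cover W. This proves Step 1.

In particular, b(W) = θ₆, and every member that meets W lies in W.

**Step 2: there are no other members.**

Suppose that A is a member disjoint from W. Let ℬ be the set of members in ⟨W,A⟩ that are not in W. They are pairwise disjoint, because any plane π_z in ⟨W,A⟩ meets W, which forces z ∈ W. Hence

|ℬ| ≤ (θ₈−θ₆)/(q+1) = q⁶.

Fix B ∈ ℬ. Each solid ⟨L,B⟩ with L ∈ 𝓛(W) contains at least q−1 further members of ℬ, and each of these spans that solid with B. This already accounts for 1+(q−1)θ₆ = q⁶ members. So any two members of ℬ span a solid that meets W in a member.

Take x ∈ W and apply Lemma 2 to ⟨π_x,A⟩. Here 𝒜 ⊆ ℬ. Any two members of 𝒜 span a solid containing a member of π_x, and hence containing x. So at least q² pairwise disjoint lines meet one line through x, a contradiction.

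Thus 𝓛 = 𝓛(W). For a hyperplane U of W, counting incidences gives (q+1)θ₅ = θ₆ + q·b(U), so b(U) = θ₄.

If 𝓛 were a generalised hexagon, the embedding theorem would make it the symplectic embedding of H(q). There the solid L^⊥ contains all q²+q+1 members that meet a member L, contrary to (Sd). So case 2 of Theorem A holds.

### 4.2. No 4-space has type (F)

By (‡), S°∩𝒫 = ∅ for every double solid S. There are no pentagons, because the vertices of a pentagon would be ideal in a 4-space of type (C) or (H).

If x ∈ 𝒫 is not near a member A, then A misses π_x, and by (O1) it has no ideal point of ⟨π_x,A⟩. Lemma 3 gives:

(§) If x is not near A, then ⟨x,A⟩ ⊆ 𝒫.

**Step 1: each connected component is a naturally embedded H(q).**

Suppose that x is not near A, but a neighbour y of x is. Then y ∼ c ∼ y′ ∈ A, where y and y′ are non-adjacent and c lies on neither xy nor A. The 4-space U = ⟨π_y,π_{y′}⟩ has type (H), with m = yy′. It is the union of the solids S_{cz} for z ∈ m. So 𝒫∩U is the union of the planes π_z for z ∈ m.

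The solid ⟨xy,A⟩ does not contain c, so it meets 𝒫 in q+1 pairwise disjoint lines. Their union cannot contain the plane ⟨x,A⟩. This contradicts (§).

Hence every point is near every member of its own component. Each component is therefore a flatly and fully embedded generalised hexagon of order (q,q). It has θ₆ points, and its span also contains the sets S°, so the span has dimension at least 6. By the embedding theorem, the component is H(q), naturally embedded on a quadric in a 6-space.

**Step 2: there is only one component.**

Let Γ be a component, and let V₁ be the 7-dimensional vector space that it spans. Suppose there is another component. Every plane of PG(V₁) meets the quadric, so that component has a point ⟨v₀⟩ with v₀ ∉ V₁.

By (§), the set of vectors in v₀+V₁ that represent points of 𝒫 is closed under adding vectors that represent points of Γ. So it is all of v₀+V₁.

Let v ∈ v₀+V₁, and let ⟨r⟩ ∈ S° for a double solid S of Γ. The line joining ⟨v⟩ and ⟨v+r⟩ is not contained in 𝒫. By (§), these two points lie in the same component. The vectors r generate V₁ additively, since every vector representing a point of Γ is a difference of two of them. Thus one component has at least q⁷ > θ₆ points, a contradiction.

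This proves Theorem A. ∎

## 5. Proof of Theorem B

Put V = 𝔽_{q⁶} and F = 𝔽_{q³}. Define the alternating 𝔽_q-bilinear map

$$\beta:V\times V\to V/\gamma F,\qquad \beta(x,y)=xy^q-x^qy+\gamma F.$$

Then 𝓛_γ is the set of totally isotropic lines of β.

For z ≠ 0, put ν(z) = z^{(q⁶−1)/(q+1)}. The homomorphism ν is trivial on F^× and on (q+1)-th powers. If z^{q³} = −z, then ν(z) = (−1)^{q²−q+1} = −1. Since ν(γ) has order q+1 ≥ 3, we have ν(γ) ≠ ±1.

**Points.** Fix x ≠ 0. Writing y = ux gives xy^q−x^qy = x^{q+1}(u^q−u). These values form the hyperplane x^{q+1}·ker Tr, where Tr is the trace from V to 𝔽_q.

This hyperplane contains γF only if z = γx^{−(q+1)} satisfies z+z^{q³} = 0. That would give ν(γ) = −1. So β(x,·) is surjective and its kernel is a projective plane π_x. The members through x are exactly the lines of π_x through x. This proves (Pt).

**Planes.** Suppose that E is a totally isotropic plane, and take a non-zero vector x of E. Replace E by x⁻¹E and γ by γx^{−(q+1)}, which does not change ν(γ). We may then write E = ⟨1,u,v⟩.

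The elements a = u^q−u and b = v^q−v lie in γF, and they are independent over 𝔽_q. So c = b/a lies in F∖𝔽_q. Also ub−va = uv^q−u^qv ∈ γF, so v = cu+f for some f ∈ F. Substituting this into b = ca gives

(c^q−c)u^q = f−f^q.

Hence u ∈ F, so a ∈ F and γ ∈ F. This contradicts ν(γ) ≠ 1.

A plane containing two members is some π_x. A member of π_x not through x would make it totally isotropic. This proves (Pl).

**Solids.** Composing β with the linear functionals on V/γF gives a 3-dimensional space of alternating forms. Each non-zero one is non-degenerate, because β(x,·) is surjective for all x ≠ 0. So none of them vanishes on a solid Σ. Hence 𝓛_γ(Σ) is the intersection of the Klein quadric of Σ with a plane.

A plane contained in the Klein quadric represents all lines of a plane of Σ, or all lines of Σ through a point. Both possibilities have been excluded. So 𝓛_γ(Σ) is the zero set of a non-zero ternary quadratic form, and it has 1, q+1 or 2q+1 elements. This proves (Sd). ∎

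## 6. Proof of Theorem C

The natural embedding satisfies the four conditions by [2]. For the converse, let s = q³ and q ≥ 3, and assume (Pt), (Pl), (Sd) and (4d). The count in Lemma 3 is no longer tight, so a different argument is needed.

### 6.1. Solids and 4-spaces

**Lemma 6.**

(a) *Every solid with 2q+1 members is double. Every double solid S has S°∩𝒫 = ∅, and (∗) holds.*

(b) *Let U be a 4-space containing a double solid. Either its ideal points all lie on one member m, or they are the centre of a cross line m and the q+1 points of m∩𝒫. In both cases every member of 𝓛(U) meets m and contains an ideal point.*

(c) *There are no pentagons.*

*Proof.* (a) Let b(Σ) = 2q+1. Suppose that r ∈ 𝒫∩Σ lies in no plane π_z ⊂ Σ. Take a member N through r that is not in Σ. At least 2q members of Σ miss r. No two of them are coplanar with r, so they span distinct solids with N. By Lemma 1(d),

b(⟨Σ,N⟩) ≥ 2q²+1 > (q+1)²,

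a contradiction.

So 𝒫∩Σ is covered by the planes π_z ⊂ Σ. By (Sd) there are at most two of these, so every member of Σ lies in one of them. Hence Σ is double and Σ°∩𝒫 = ∅.

If r ∈ 𝒫∩π_x and r ≠ x, choose a member N through r that is not in π_x. The solid ⟨π_x,N⟩ has more than q+1 members, so it is S_{xy} for some y ∈ N. Then r = y. This proves (∗).

(b) Let S_{xy} ⊂ U. By (a), every member of 𝓛(U) contains an ideal point of π_x∪π_y. An ideal point outside this union would have two neighbours in one of the two planes, contrary to Lemma 1(c). So all ideal points lie in π_x∪π_y. If they all lie on xy, we are done.

Otherwise there are non-adjacent ideal points z, z′ with a common ideal neighbour c. Applying the previous paragraph to S_{cz} and S_{cz′} shows that all ideal points lie in π_c. Put m = zz′, and take members M ∋ z and M′ ∋ z′ not through c. The solid ⟨M,M′⟩ does not contain c. It has at least q+1 members, and they meet m in distinct ideal points. Thus all q+1 points of m∩𝒫 are ideal. Their pencils contain (q+1)² members, and by (4d) there are no others.

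(c) A pentagon lies in a 4-space, contrary to (b). ∎

If the span of two members contains exactly q+1 members, we call these q+1 members a *block*. A block is either a pencil or a *skew block* of pairwise disjoint lines. Two members lie in a unique block unless they span a double solid.

Let U be a 4-space with no double solid and more than one block. Then 𝓛(U) is a linear space with blocks of size q+1. By (4d), it is a projective plane of order q or an affine plane of order q+1.

**Lemma 7.** *Let B be a skew block and let x ∈ L ∈ B. Some line through x meets all members of B. Consequently, B lies in a regulus.*

*Proof.* Take A ∈ B∖{L}. If x is near A, then x ∼ c ∼ x′ ∈ A with x and x′ non-adjacent. By Lemma 6(b) applied to ⟨π_x,π_{x′}⟩, the line xx′ meets all members of B.

Otherwise A misses π_x, and by Lemma 6(b) the 4-space U = ⟨π_x,A⟩ has no double solid. We show that the projections in Lemma 2 meet pairwise. This holds for any two members whose block meets the pencil at x. So we are done if 𝓛(U) is a projective plane.

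In the affine case, 𝒜 is the union of q ≥ 3 blocks parallel to the pencil. Members of different blocks have meeting projections. Within one block, the projections are either coplanar or pairwise skew. Suppose one block has pairwise skew projections. The projections from two other blocks are then distinct transversals of three skew lines, so they are pairwise skew, a contradiction.

Thus all projections meet pairwise, and Lemma 2 gives the required line. The transversals through three points of L are pairwise skew, so B lies in a regulus. ∎

### 6.2. The diameter

**Proposition 8.** *Every point of 𝒫 is near every member.*

*Proof.* Suppose that x is not near A, and take a member L through x. Then L and A lie in a skew block. Let ℓ be its transversal through x. By (∗), ℓ lies in no plane π_c. Since ℓ has at least three points of 𝒫, it lies in no double solid.

An *ℓ-block* is a block whose members all meet ℓ. It is either a pencil at a point of ℓ or a skew block with transversal ℓ. Together with ℓ it spans a solid, and this solid contains no other member.

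*Claim. Let B and B′ be distinct ℓ-blocks with a common member M. Then all members in the 4-space U = ⟨ℓ,B,B′⟩ meet ℓ, and they form a projective plane of order q.*

The two blocks are not both pencils, since M meets ℓ only once. Say B is skew. If U contained a double solid, the line m of Lemma 6(b) would be a second transversal of B. Then B′ would lie in ⟨ℓ,m⟩ = ⟨B⟩, which is false. So 𝓛(U) is a projective or affine plane.

Let N ∈ 𝓛(U)∖(B∪B′). At least q−1 ≥ 2 blocks through N meet both B∖{M} and B′∖{M}. Each of them is a pencil at a point of ℓ, or spans a solid containing ℓ. If one is a pencil, then N meets ℓ. Otherwise two of these solids meet in a plane containing N and ℓ, and again N meets ℓ.

So all blocks of U are ℓ-blocks, and N ↦ ⟨ℓ,N⟩ embeds 𝓛(U) in the plane U/ℓ ≅ PG(2,q³).

Suppose that 𝓛(U) is affine. Take parallel blocks X and X′, lying on lines λ and λ′ of U/ℓ. The q²−1 other elements of 𝓛(U) are the centres of distinct perspectivities λ → λ′ that take X to X′. Take λ∩λ′ as the point at infinity of λ. Then at least q²−1 affine maps of λ preserve X.

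Since |X| = q+1 is non-zero in the field, all these maps fix the centroid of X. Each is therefore determined by the image of one point of X other than the centroid. So there are at most q+1 of them. This is impossible for q ≥ 3, and the claim follows.

Let 𝒮 be the set of members that can be reached from L by a chain of ℓ-blocks. By the claim, any two members of 𝒮 lie in an ℓ-block, and any two meeting ℓ-blocks generate a projective plane. So 𝒮 is a projective space of order q and dimension e ≥ 2.

The space 𝒮 is partitioned by pencils. Let Ω ⊆ ℓ be the set of their centres. Then |Ω| = (q^{e+1}−1)/(q²−1) is an integer that is at most q³+1. Hence e = 3 and |Ω| = q²+1.

Take distinct points z, z′, z″ ∈ Ω, and a plane of 𝒮 containing the pencil at z. This plane contains no other pencil, so its q² other members meet ℓ in all the points of Ω∖{z}. Hence it has a skew block B with members through z, z′ and z″.

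The planes ⟨ℓ,M⟩ for M ∈ B form a line of a subplane of order q of PG(2,q³). So they form an 𝔽_q-subline. By Lemma 7, B lies in a regulus with ℓ in the opposite regulus, so the map ⟨ℓ,M⟩ ↦ M∩ℓ is induced by a projectivity. It follows that Ω contains the 𝔽_q-subline through any three of its points.

Choose coordinates on ℓ with ∞, 0, 1 ∈ Ω. The set E = Ω∖{∞} contains the affine 𝔽_q-line through any two of its points. Since q ≥ 3, it is a 2-dimensional 𝔽_q-subspace of 𝔽_{q³}. Applying the same argument after the coordinate change z ↦ 1/z shows that {0}∪{1/z : 0 ≠ z ∈ E} is also such a subspace.

Take α ∈ E∖𝔽_q. Then 1, 1/α and 1/(α+1) are dependent over 𝔽_q. So α has degree 2 over 𝔽_q, which is impossible in 𝔽_{q³}. ∎

By Lemma 6(c) and Proposition 8, Γ = (𝒫,𝓛) is a flatly and fully embedded generalised hexagon of order (q³,q).

### 6.3. The dimension

Let V be the vector space spanned by Γ, and let n = dim V. By the embedding theorem, it remains to show that n ≥ 8. We do this by averaging over all linear functionals φ on V.

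Let δ denote distance in the incidence graph. For φ ∈ V*, put H = ker φ. "Ideal" now refers to H.

Fix a member L and give each member M the weight (−1/q)^{δ(L,M)/2}. The weights sum to zero on every pencil, and hence on 𝓛. Now sum over the pencils at the points of 𝒫∩H. A member is counted s+1 times if it lies in H, and once otherwise. Therefore

$$\sum_{M\in\mathcal L(H)}(-1/q)^{\delta(L,M)/2}=0.\tag{1}$$

If x is ideal and M ∈ 𝓛(H), then the shortest path from x to M lies in H, and its points are ideal. Consequently H has one of four types.

**(i)** 𝓛(H) is empty.

**(ii)** 𝓛(H) is non-empty, but there is no ideal point. Its members are then pairwise opposite, and (1) gives b(H) = q³+1.

**(iii)** There are ideal points, but no two are opposite. Then some ideal point c is adjacent to all the others. This is clear if they are pairwise adjacent. Otherwise take the common neighbour of two non-adjacent ideal points, since any point at distance 4 from it is opposite one of those two.

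Let a member L through c have k_L further ideal points. Equation (1) becomes q·k_L = Σ_{L′≠L} k_{L′}. So all the k_L have the same value k.

**(iv)** There are opposite ideal points. The ideal points and 𝓛(H) then form a convex subgeometry containing an ordinary hexagon. Hence they form a subhexagon, which need not be thick.

By Lemma 6(b), if two points of a cross line are ideal, then all its points in 𝒫 are ideal. Projecting inside a plane π_c from an ideal point shows that concurrent members of 𝓛(H) have equally many ideal points. So the subhexagon has an order (k,q).

Suppose that k ≥ 2. In π_c, take a cross line m with q+1 ideal points and an ideal point y ∉ m∪{c}. Join y to the q ideal points of m that are not on cy. These q lines meet any other member through c in q distinct ideal points. Thus k ≥ q.

By the subhexagon bound, k ∈ {1,q} if φ ≠ 0. If φ = 0, then k = s.

We now attach five numbers to φ. Let g = b(H)/(q+1), and let a₀ be the number of ideal points. Let (q+1)a₁, q(q+1)a₂ and q²a₃ be the numbers of ordered pairs of ideal points at distance 2, 4 and 6, respectively. With D_k = 1+kq+k²q², their values are:

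| type | g | a₀ | a₁ | a₂ | a₃ |
|---|---|---|---|---|---|
| (i) | 0 | 0 | 0 | 0 | 0 |
| (ii) | q²−q+1 | 0 | 0 | 0 | 0 |
| (iii) | 1+kq | 1+(q+1)k | k(k+1) | k² | 0 |
| (iv) | D_k | (k+1)D_k | k(k+1)D_k | k²(k+1)D_k | k³(k+1)D_k |

Define

$$\Lambda(\varphi)=(q^4+q^2+1)\bigl((q+1)g-qa_0-1\bigr)-q^3(q^2+q+1)(g-a_0+a_1-a_2)-q^4a_3.$$

On the four types, Λ takes the values

$$-(q^4+q^2+1),\qquad 0,\qquad 0,\qquad q^6k^3(k^2-1)(q-k).$$

So Λ(φ) ≤ 0 for every φ ≠ 0, while Λ(0) = −q¹⁶(q⁶−1)(q²−1).

For points x, y at distance 2, 4 and 6, the space ⟨π_x,π_y⟩ has vector dimension 4, 5 and 6, respectively. The last value holds because, by Lemma 6(b), no 4-space has opposite ideal points. A random functional vanishes on a given j-dimensional subspace with probability s^{−j}. Hence the mean of g is D_s/s², and the mean of each a_i is (s+1)D_s/s³.

Substituting s = q³, the mean of Λ is −(q⁶−1)(q²−1)/q⁸. Therefore

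$$-q^{3n-8}(q^6-1)(q^2-1)=\sum_{\varphi\in V^*}\Lambda(\varphi)\le\Lambda(0)=-q^{16}(q^6-1)(q^2-1).$$

This gives n ≥ 8. By the embedding theorem, n = 8 and Γ is a naturally embedded T(q³,q). ∎
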